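\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\renewcommand{\Re}{\mathrm{Re}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\newcommand{\sumflat}{\sideset{}{^\flat}\sum}
\newcommand{\hphi}{\widehat{\phi}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\title[Low-Lying Zeros of Almost All Thin Families]{\textbf{Low-Lying Zeros of Almost All Thin Families of Automorphic $L$-Functions in the Level Aspect}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

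\maketitle
{\small \textsc{Abstract.} Twisting the newforms of level $q$ and central character $\overline{\chi}^2$ by $\chi\eta$ produces a thin family of about $q$ newforms of level $q^2$. Assuming GRH for Dirichlet $L$-functions, Kroesche found its one-level density for Fourier support in $(-1,1)$. Under the same hypothesis, and with no average over $q$, we extend the support to $(-2,2)$ for almost all pairs $(\chi,\eta)$. If either character is prescribed, we obtain $(-\frac32,\frac32)$ for almost all values of the other. In particular, the SO(even) or SO(odd) symmetry can be seen in almost every individual self-dual thin family. For almost all of Kroesche's coset families, the support grows from $1+\frac jk$ to $\frac32+\frac{j}{2k}$. The proofs rest on large sieve inequalities for twisted Kloosterman sums in which the average is over the character. Larger nonvanishing proportions follow.}

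\section{Introduction}

\subsection{Background}
Fix an even integer $\kappa\ge2$, let $q$ be a large odd integer, and put $R=(\frac{q}{2\pi})^2$. By a \emph{test function} we mean a real, even Schwartz function $\phi$ whose Fourier transform $\hphi(u)=\int\phi(x)e^{-2\pi iux}\,dx$ has compact support. If $\cF$ is a family of newforms of weight $\kappa$ and level $q^2$ with positive weights $w$, its \emph{one-level density} is
\begin{equation}
\mathcal{D}_1(\cF,\phi)=\frac1{\sum_{g\in\cF}w(g)}\sum_{g\in\cF}w(g)\sum_{\rho}\phi\left(\frac{(\rho-\frac12)\log R}{2\pi i}\right),
\end{equation}
where $\rho$ runs over the nontrivial zeros of $L(s,g)$. Katz and Sarnak \cite{KS} predict that this tends to $\int\phi(x)W(G)(x)\,dx$, where $G$ is the symmetry type of the family. For all newforms of a squarefree level, and for the even and odd ones separately, Iwaniec, Luo and Sarnak \cite{ILS} confirmed the prediction under Riemann hypotheses when $\hphi$ is supported in $(-2,2)$.

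Write $\mathcal{H}_{\kappa}(q,\psi)$ for the set of normalized newforms of weight $\kappa$, level $q$ and central character $\psi$. Call a pair $(\chi,\eta)$ of characters modulo $q$ \emph{admissible} if $\chi^2$, $\chi\eta$ and $\overline{\chi}\eta$ are primitive. The \emph{thin family}
\begin{equation}
\cF_{\kappa}(q,\chi,\eta)=\{f\otimes\chi\eta: f\in\mathcal{H}_{\kappa}(q,\overline{\chi}^2)\}
\end{equation}
then consists of $q^{1+o(1)}$ newforms of level $q^2$ and central character $\eta^2$. We always give $f\otimes\chi\eta$ the Petersson weight $1/\langle f,f\rangle_q$. The case $\eta=1$ is the family behind the Weyl bound of Petrow and Young \cite{PY}.

In this paper, GRH means the Riemann hypothesis for Dirichlet $L$-functions. Kroesche \cite[Theorem 1.2.1]{Kr} computed the one-level density of $\cF_{\kappa}(q,\chi,\eta)$ for support up to $1-\frac1{2\kappa}$, and up to $1$ under GRH. In that range the three orthogonal symmetry types coincide. To separate them he enlarged the family: for $q=p^k$ and $\eta=1$, he let $\chi$ run through the characters of one parity in a coset of the characters modulo $p^j$, and reached support $1+\frac jk$ under GRH \cite[Theorem 1.2.7]{Kr}.

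We know of no larger support for these families. For other families, the support has been extended by averaging over the conductor \cite{DPR,BCL,CLM}, and much of the range of \cite{ILS} has been recovered unconditionally \cite{DFS,CDFMS}. A proof of GRH was announced by Alp\"oge \cite{Al} in November 2026, and Liu \cite{Liu} has given a written account. We have not checked it and keep GRH as a hypothesis. Granting it, the density theorems of \cite{Kr} and of this paper are unconditional.

\subsection{Statement of Results}
We treat thin families and coset families together. Let $m$ be a divisor of $q/\rad(q)$, where $\rad(q)=\prod_{p\mid q}p$, and let $H_m$ be the group of even characters modulo $m$, viewed as characters modulo $q$. Multiplication by an element of $H_m$ preserves primitivity, so the admissibility of $(\chi,\eta)$ depends only on $\eta$ and the coset $\cC=\chi H_m$. For admissible $(\cC,\eta)$, put
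\begin{equation}
\cF_{\kappa}(q,\cC,\eta)=\bigcup_{\chi\in\cC}\cF_{\kappa}(q,\chi,\eta).
\end{equation}
Unions of families are taken with multiplicity. The choice $m=1$ gives the thin families, and $q=p^k$, $m=p^j$, $\eta=1$ gives the coset families of \cite{Kr}.

If $\eta^2\ne1$, let $G=\mathrm{U}$. If $\eta^2=1$, every form in the family has root number $i^{\kappa}\chi\eta(-1)$ (see \cite[\S2.3]{PY}), and we let $G$ be SO(even) or SO(odd) according as this sign is $1$ or $-1$.

\begin{theorem}[One-Level Density of Almost All Families]\label{thmmain}
Assume GRH and let $0<\theta\le2$. Apart from a set of exceptional families, which does not depend on $\phi$, every family $\cF=\cF_{\kappa}(q,\cC,\eta)$ satisfies
\begin{equation}\label{KS}
\mathcal{D}_1(\cF,\phi)=\int_{-\infty}^{\infty}\phi(x)W(G)(x)\,dx+O_{\kappa,\phi}\left(\frac{(\log\log q)^3}{\log q}\right)
\end{equation}
for all test functions with $\hphi$ supported in $[-\theta,\theta]$. The exceptions are bounded as follows, with implied constants depending only on $\kappa$ and $\varepsilon$.
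\begin{enumerate}
\item[(a)] The thin family $\cF_{\kappa}(q,\chi,\eta)$ is exceptional for $O(q^{\theta+\varepsilon})$ pairs $(\chi,\eta)$.
\item[(b)] For each $\eta$, it is exceptional for $O(q^{2\theta-2+\varepsilon})$ characters $\chi$. More generally, for each $\eta$ and $m$, the family $\cF_{\kappa}(q,\cC,\eta)$ is exceptional for $O(q^{2\theta-2+\varepsilon}m^{-2})$ cosets $\cC$ of $H_m$.
\item[(c)] If $\theta\le\frac32$, then for each $\chi$ the thin family is exceptional for $O(q^{\theta-\frac12+\varepsilon})$ characters $\eta$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{remranges}
Whenever admissible choices exist, there are $q^{2-o(1)}$ of them in (a), $q^{1-o(1)}/m$ in (b), and $q^{1-o(1)}$ in (c); see Section \ref{prelim}. Writing $m=q^{\alpha}$, we therefore have \eqref{KS} in the following ranges.
\begin{center}
\smallskip
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c}
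 & every family & almost every family\\ \hline
thin families, $\chi$ and $\eta$ both varying & $\theta<1$ & $\theta<2$\\
thin families, $\chi$ or $\eta$ prescribed & $\theta<1$ & $\theta<\frac32$\\
coset families, $\eta$ prescribed & $\theta<1+\alpha$ & $\theta<\frac32+\frac{\alpha}2$
\end{tabular}
\smallskip
\end{center}
The ranges for every family are those of \cite{Kr}, where the last row is proved for $q=p^k$ and $\eta=1$. Part (b) gives that row for all odd $q$ and all $\eta$, which confirms the expectation in \cite[Remark 1.2.10]{Kr}.
\end{remark}

Theorem \ref{thmmain} comes from mean square estimates that keep all lower-order terms. Define
\begin{align}
\mathcal{I}(\phi)&=\int_{-\infty}^{\infty}\frac{\Gamma'}{\Gamma}\left(\frac{\kappa}2+\frac{2\pi ix}{\log R}\right)\phi(x)\,dx,&
\mathcal{S}(\phi,\eta)&=\sum_{\ell\text{ prime}}\frac{\Re[\eta^2(\ell)]\log\ell}{\ell}\,\hphi\left(\frac{2\log\ell}{\log R}\right),\\
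\mathcal{N}(\phi,\eta)&=\frac{q}{\varphi(q)}\sum_{b\ge1}\frac{\mu^2(b)\eta^2(b)}{\varphi(b)}V(b),&
V(b)&=\int_0^{\infty}J_{\kappa-1}(y)\,\hphi\left(1+\frac{2\log(by/2)}{\log R}\right)dy.
\end{align}
Let $\epsilon(\chi,\eta)=i^{\kappa}\tau(\chi\eta)\tau(\overline{\chi}\eta)/q$, where $\tau$ is the Gauss sum, and let $\epsilon(\cC,\eta)$ be its mean over $\chi\in\cC$. The main term and the error term are
\begin{align}
\mathcal{M}(\cC,\eta,\phi)&=\hphi(0)+\frac2{\log R}\Big(\mathcal{I}(\phi)+\mathcal{S}(\phi,\eta)-\Re\big[\epsilon(\cC,\eta)\mathcal{N}(\phi,\eta)\big]\Big),\label{mdef}\\
\cE(\cC,\eta,\phi)&=\mathcal{D}_1(\cF_{\kappa}(q,\cC,\eta),\phi)-\mathcal{M}(\cC,\eta,\phi).
\end{align}
When $m=1$ we write $\chi$ in place of $\cC=\{\chi\}$.

\begin{theorem}[Mean Square over Cosets]\label{thmcoset}
Assume GRH, and let $\hphi$ be supported in $[-\theta,\theta]$ with $0<\theta\le3$. For every $\eta$ modulo $q$ and every $m\mid q/\rad(q)$,
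\begin{equation}\label{mscoset}
\sum_{\cC}|\cE(\cC,\eta,\phi)|^2\ll_{\kappa,\varepsilon}\|\hphi\,'\|_{\infty}^2\,\frac{q^{2\theta-2+\varepsilon}}{m^2},
\end{equation}
where $\cC$ runs over the cosets of $H_m$ for which $(\cC,\eta)$ is admissible.
\end{theorem}

\begin{remark}
For $q=p^k$, $m=p^j$ and $\theta\ge1$, the right side of \eqref{mscoset} is the square of the error term that \cite{Kr} obtains for one coset. So the same bound holds for the sum of squares over all cosets. For $m=1$ and $\theta\le1$, a single term of \eqref{mscoset} improves the conditional error $q^{\frac{\theta-1}2+\varepsilon}$ of \cite[Theorem 1.2.1]{Kr} to $q^{\theta-1+\varepsilon}$ for every thin family. (In that range $\mathcal{N}$ can be absorbed in the error, by \eqref{vbounds}.)
\end{remark}

\begin{theorem}[Mean Square over Twists]\label{thmtwist}
Assume GRH, and let $\hphi$ be supported in $[-\theta,\theta]$ with $0<\theta\le3$. Then
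\begin{equation}\label{mspairs}
\sum_{\chi,\eta}|\cE(\chi,\eta,\phi)|^2\ll_{\kappa,\varepsilon}\|\hphi\,'\|_{\infty}^2\,q^{\varepsilon}\left(q^{\theta}+q^{2\theta-2}\right),
\end{equation}
and for every $\chi$,
\begin{equation}\label{mseta}
\sum_{\eta}|\cE(\chi,\eta,\phi)|^2\ll_{\kappa,\varepsilon}\|\hphi\,'\|_{\infty}^2\,q^{\varepsilon}\left(q^{\theta-\frac12}+q^{2\theta-2}\right).
\end{equation}
Both sums are restricted to admissible pairs.
\end{theorem}

These two theorems are proved in Section \ref{mssection}, and Theorem \ref{thmmain} is deduced from them in Section \ref{dedsection}. They also show that the coset structure is not needed to pass beyond $(-1,1)$.

\begin{corollary}\label{corsets}
Assume GRH, and fix $0<\delta\le1$ and a test function with $\hphi$ supported in $(-1-\frac{\delta}2,1+\frac{\delta}2)$. Given $\eta$, let $\mathcal{X}$ be any set of at least $q^{\delta}$ characters $\chi$ of the same parity, each with $(\chi,\eta)$ admissible. Then \eqref{KS} holds for $\cF=\bigcup_{\chi\in\mathcal{X}}\cF_{\kappa}(q,\chi,\eta)$, with an implied constant depending also on $\delta$.
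\end{corollary}

\begin{remark}
The corollary has no exceptional set, and it applies to prime $q$, for which there are no coset families with $m>1$. For example, $\mathcal{X}$ may be any Galois orbit containing at least $q^{\delta}$ characters when $\eta=1$ and $q$ is prime.
\end{remark}

We turn to central values. Let $p_n(\cF)$ be the weighted proportion of $g\in\cF$ with $\ord_{s=1/2}L(s,g)=n$.

\begin{theorem}[Nonvanishing]\label{thmnv}
Assume GRH, as well as the Riemann hypothesis for the $L$-functions in the families. Fix $\varepsilon>0$ and $0\le\alpha<1$, and let $q\to\infty$.
\begin{enumerate}
\item[(a)] A proportion $1-o(1)$ of the admissible pairs satisfy $p_0(\cF_{\kappa}(q,\chi,\eta))\ge\frac12-\varepsilon$.
\item[(b)] Let $\eta^2=1$ and $m\ge q^{\alpha}$. For a proportion $1-o(1)$ of the admissible cosets of $H_m$, the family $\cF=\cF_{\kappa}(q,\cC,\eta)$ satisfies
\[
p_0(\cF)\ge\left(1-\frac1{3+\alpha}\right)^2-\varepsilon\quad\text{if it is even},\qquad p_1(\cF)\ge1-\frac1{(3+\alpha)^2}-\varepsilon\quad\text{if it is odd}.
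\]
\end{enumerate}
\end{theorem}

\begin{remark}
For thin families, (b) gives $\frac49$ and $\frac89$. The proportions obtained in \cite{Kr}, for every self-dual thin family, are $\frac14$ and $\frac34$. When $\eta^2\ne1$, support $1$ gives no positive proportion.
\end{remark}

\begin{remark}
We do not obtain support beyond $1$ for \emph{every} thin family, nor beyond $\frac32$ for the self-dual ones. The following heuristic suggests that either would need a new input. All that we use about $\Lambda(n)$ is square-root cancellation against Dirichlet characters. The conjugated Hecke eigenvalues of a single form $g$ in a thin family should have the same property. But with them in place of $\Lambda(n)$, the pole of $L(s,g\times\overline{g})$ contributes about $q^{\theta-1}$ to that one family. This accounts for the whole term $q^{2\theta-2}$, which reaches the number of families at $\theta=\frac32$ in \eqref{mscoset} (with $m=1$) and at $\theta=2$ in \eqref{mspairs}.
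\end{remark}

\subsection{The Large Sieve Inequalities}\label{lsintro}
For $\chi$ modulo $q$ and $q\mid c$, the Petersson formula for a thin family involves the sum
\begin{equation}\label{kdef}
K_{\chi}(n;c)=\sumstar_{x\bmod c}\chi(nx^2)e_c(nx+\overline{x}).
\end{equation}
Let $r=qd$, where $d\mid q^{\infty}$; that is, every prime factor of $d$ divides $q$. For $z:(\Z/r\Z)^{\times}\to\mathbb{C}$, put
\begin{equation}
\|z\|_2^2=\sumstar_{a\bmod r}|z(a)|^2,\qquad \|z\|_*=\max_{\vartheta\bmod r}\Big|\sumstar_{a\bmod r}z(a)\vartheta(a)\Big|,
\end{equation}
the maximum being over Dirichlet characters. Parseval's identity gives $\|z\|_2\le\|z\|_*$. A sum marked $\flat$ is restricted to primitive characters modulo $q$, or to cosets consisting of such characters.

\begin{lemma}\label{ls1}
Let $m\mid q/\rad(q)$. Then, summing over cosets of $H_m$,
\begin{equation}
\sumflat_{\cC}\bigg|\frac1{|\cC|}\sum_{\chi\in\cC}\frac1r\sumstar_{a\bmod r}z(a)K_{\chi}(a;r)\bigg|^2\ll_{\varepsilon}q^{\varepsilon}\frac{d^2}{m^2}\|z\|_*^2.
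\end{equation}
\end{lemma}

\begin{lemma}\label{ls2}
For each positive integer $b\le B$ coprime to $q$, let $z_b$ be a function on $(\Z/r\Z)^{\times}$, and put
\[
L(\chi,\eta)=\frac1r\sum_{b}\ \sumstar_{a\bmod r}z_b(a)\eta(a)K_{\chi}(a\overline{b}^2;r).
\]
Then
\begin{equation}\label{lspairs}
\sumflat_{\chi\bmod q}\ \sum_{\eta\bmod q}|L(\chi,\eta)|^2\ll_{\varepsilon}q^{\varepsilon}(r+dB)\sum_b\|z_b\|_2^2,
\end{equation}
and for every $\chi$ modulo $q$,
\begin{equation}\label{lseta}
\sum_{\eta\bmod q}|L(\chi,\eta)|^2\ll_{\varepsilon}r^{\varepsilon}(r^{\frac12}+B)\sum_b\|z_b\|_2^2.
\end{equation}
\end{lemma}

Both lemmas are unconditional; their proofs occupy Section \ref{lssection}. The mechanism is easiest to see when $r=q$ is prime. In a product of $\eta(a_1)K_{\chi}(a_1\overline{b_1}^2;q)$ with the conjugate of $\eta(a_2)K_{\chi}(a_2\overline{b_2}^2;q)$, the average over $\chi$ essentially forces $a_1b_2^2\equiv a_2b_1^2\pmod q$. This costs no more than bounding one $\chi$, and leads to support $\frac32$. The average over $\eta$ forces $a_1\equiv a_2$ as well, and hence $b_1\equiv\pm b_2$. Different moduli $bq$ in the Petersson formula are then nearly orthogonal as long as $b<q$, which leads to support $2$.

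For prime moduli, the near-orthogonality of the $K_{\chi}$ is a form of the classical orthogonality of the Bessel functions of $\mathrm{GL}_2(\mathbb{F}_q)$, for which see \cite{PS}. The expansion of Kloosterman sums in Dirichlet characters, and the extraction of a main term from the principal character, follow \cite{ILS} and \cite{Kr}. The same expansion is used in \cite{HPY} to prove large sieve inequalities within a family. Bounding a variance over residue classes by Parseval's identity and GRH goes back to Tur\'an \cite{Tu}.

\section{Preliminaries and Notation}\label{prelim}
\setcounter{subsection}{1}
\setcounter{equation}{0}

\begin{itemize}
\item Implied constants may depend on $\kappa$ and $\varepsilon$, the value of $\varepsilon$ may change from line to line, and $q$ is large in terms of $\kappa$. We write $e(x)=e^{2\pi ix}$ and $e_c(x)=e(x/c)$. A starred sum runs over reduced residues, $p$ and $\ell$ are primes, and $\nu_p$ is the $p$-adic valuation. The number of divisors of $n$ is $\tau_2(n)$. We put $\delta_{\psi}=1$ if the character $\psi$ is principal, and $\delta_{\psi}=0$ otherwise.

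\item We write $\omega$ for the number of primes dividing $q$, so that $A^{\omega}\ll_A q^{\varepsilon}$ for fixed $A$. As $q$ is odd, a unit has at most $2^{\omega}$ square roots modulo any divisor of $q^{\infty}$.

\item \textbf{Counting admissible pairs.} A character modulo $p^k$ is primitive exactly when it is nontrivial on a certain cyclic group: all units if $k=1$, and the units congruent to $1$ modulo $p^{k-1}$ if $k\ge2$. Given $\eta$, admissibility excludes at most four restrictions of $\chi$ to this group. Given $\chi$ with $\chi^2$ primitive, it excludes at most two restrictions of $\eta$. If any restriction survives, then at least a fifth of them do. So a character with one admissible partner has at least $5^{-\omega}\varphi(q)$ of them. This gives the counts in Remark \ref{remranges}.

\item \textbf{Factoring the modulus.} Each positive multiple $c$ of $q$ can be written uniquely as
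\begin{equation}\label{cfactor}
c=br,\qquad r=qd,\qquad d\mid q^{\infty},\qquad (b,q)=1,
\end{equation}
and the letters $b,d,r$ are tied to $c$ in this way throughout. We put $C=q^{30}$. The number of $d\le C$ with $d\mid q^{\infty}$ is at most $C^{\varepsilon}\prod_{p\mid q}(1-p^{-\varepsilon})^{-1}$, and so is $O(q^{\varepsilon})$. Consequently
\begin{equation}\label{dsum}
\sum_{c\le C,\ q\mid c}\frac dc\ll q^{-1+\varepsilon}.
\end{equation}

\item \textbf{Kloosterman sums.} Let $S(n,1;b)=\sum_{x\bmod b}^*e_b(nx+\overline{x})$. For $(n,q)=1$, the Chinese remainder theorem and the substitution $(u,v)=(nx,\overline{x})$ give, respectively,
\begin{equation}\label{kfactor}
K_{\chi}(n;c)=K_{\chi}(n\overline{b}^2;r)\,S(n\overline{r}^2,1;b),\qquad K_{\chi}(n;r)=\sum_{\substack{u,v\bmod r\\ uv\equiv n}}\chi(u\overline{v})e_r(u+v).
\end{equation}
For $(n,b)=1$, orthogonality of characters gives
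\begin{equation}\label{sfourier}
S(n,1;b)=\frac1{\varphi(b)}\sum_{\xi\bmod b}\tau(\overline{\xi})^2\xi(n),\qquad\text{and}\qquad\sum_{\xi\bmod b}|\tau(\xi)|^2=\varphi(b)^2.
\end{equation}
The Gauss sum of the principal character modulo $b$ is $\mu(b)$. We also use the bound $|K_{\chi}(n;c)|\le\tau_2(c)(cq)^{1/2}$ of Knightly and Li \cite[\S9]{KL}.

\item \textbf{Bessel functions.} For $y>0$,
\begin{equation}\label{bessel}
|J_{\kappa-1}(y)|+|yJ_{\kappa-1}'(y)|\ll\min(y,y^{\frac12}),\qquad\int_0^{\infty}J_{\kappa-1}(t)\,dt=1,\qquad\int_y^{\infty}J_{\kappa-1}(t)\,dt\ll y^{-\frac12}.
\end{equation}

\item \textbf{The Petersson formula.} If $\chi^2$ is primitive, then $\mathcal{H}_{\kappa}(q,\overline{\chi}^2)$ is an orthogonal basis of its space of cuspforms. Let
\[
\Delta_{\chi}(n)=c_{\kappa,q}\sum_{f\in\mathcal{H}_{\kappa}(q,\overline{\chi}^2)}\frac{\chi(n)\lambda_f(n)}{\langle f,f\rangle_q},
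\]
where $\lambda_f(n)$ is the normalized Hecke eigenvalue. For a suitable $c_{\kappa,q}>0$ independent of $\chi$, the Petersson formula \cite[\S14.2]{IK} reads
\[
\Delta_{\chi}(n)=\delta_{n=1}+2\pi i^{\kappa}\sum_{q\mid c}\frac{K_{\chi}(n;c)}cJ_{\kappa-1}\left(\frac{4\pi\sqrt n}c\right).
\]
The Knightly--Li bound and \eqref{bessel} show that $\Delta_{\chi}(1)=1+O(q^{-1+\varepsilon})$, and that
\begin{equation}\label{petersson}
\Delta_{\chi}(n)=\delta_{n=1}+2\pi i^{\kappa}\sum_{c\le C,\ q\mid c}\frac{K_{\chi}(n;c)}cJ_{\kappa-1}\left(\frac{4\pi\sqrt n}c\right)+O(n^{\frac12}q^{-14}).
\end{equation}

\item \textbf{Primes.} GRH is used only through the following estimate \cite[Theorem 13.7]{MV}. For any character $\psi$ modulo $c\ge3$ and any $x>0$,
\begin{equation}\label{grh}
\sum_{n\le x}\Lambda(n)\psi(n)=\delta_{\psi}x+O\left(x^{\frac12}\log^2(c(x+1))\right).
\end{equation}

\item \textbf{The densities.} We have $W(\mathrm{U})(x)=1$, $W(\mathrm{SO(even)})(x)=1+\frac{\sin2\pi x}{2\pi x}$, and $W(\mathrm{SO(odd)})(x)=1-\frac{\sin2\pi x}{2\pi x}+\delta_0(x)$, with $\delta_0$ the Dirac mass. By Plancherel's theorem,
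\begin{equation}\label{densities}
\int_{-\infty}^{\infty}\phi(x)W(G)(x)\,dx=\begin{cases}\hphi(0)&(G=\mathrm{U}),\\ \hphi(0)+\frac12\phi(0)-\int_1^{\infty}\hphi(u)\,du&(G=\mathrm{SO(even)}),\\ \hphi(0)+\frac12\phi(0)+\int_1^{\infty}\hphi(u)\,du&(G=\mathrm{SO(odd)}).\end{cases}
\end{equation}
\end{itemize}

\section{The Main Term and the Error Term}

In this section and the next, we assume GRH, take $\hphi$ supported in $[-\theta,\theta]$ with $\theta\le3$, and normalize so that $\|\hphi\,'\|_{\infty}\le1$. Then $\|\hphi\|_{\infty}\le3$. Replacing $\chi$ by $\cC$ in the name of a quantity denotes its mean over $\chi\in\cC$.

\subsection{The Explicit Formula}
For $g=f\otimes\chi\eta$ in a thin family, the explicit formula (see \cite[Theorem 5.12]{IK} and \cite[\S3.1]{Kr}) evaluates the sum over the zeros of $L(s,g)$ as
\[
\hphi(0)+\frac2{\log R}\mathcal{I}(\phi)-\frac2{\log R}\Re\sum_{\ell}\sum_{e\ge1}\frac{[\chi(\ell^e)\lambda_f(\ell^e)-\chi(\ell^{e-2})\lambda_f(\ell^{e-2})]\eta(\ell^e)\log\ell}{\ell^{e/2}}\,\hphi\left(\frac{e\log\ell}{\log R}\right).
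\]
The second term in the bracket is absent when $e=1$, and produces $\mathcal{S}(\phi,\eta)$ when $e=2$. Averaging over the family, we obtain
\begin{equation}\label{explicit}
\mathcal{D}_1(\cF_{\kappa}(q,\cC,\eta),\phi)=\hphi(0)+\frac2{\log R}\left(\mathcal{I}(\phi)+\mathcal{S}(\phi,\eta)-\frac{\Re[P(\cC,\eta)-P_1(\cC,\eta)]}{\Delta_{\cC}(1)}\right),
\end{equation}
where
\begin{align}
P(\chi,\eta)&=\sum_{n\ge1}\frac{\Lambda(n)\eta(n)}{\sqrt n}\,\hphi\left(\frac{\log n}{\log R}\right)\Delta_{\chi}(n),\\
P_1(\chi,\eta)&=\sum_{\ell}\sum_{e\ge1}\frac{\eta(\ell^{e+2})\log\ell}{\ell^{1+e/2}}\,\hphi\left(\frac{(e+2)\log\ell}{\log R}\right)\Delta_{\chi}(\ell^e).
\end{align}

\subsection{The Sum over Primes}
For $c=br$ as in \eqref{cfactor}, let
\[
F_c(x)=x^{-\frac12}J_{\kappa-1}\left(\frac{4\pi\sqrt x}c\right)\hphi\left(\frac{\log x}{\log R}\right).
\]
This function is smooth and has compact support in $(0,q^{2\theta}]$. For $a\in(\Z/r\Z)^{\times}$, define
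\begin{equation}\label{zdef}
z_c(a)=\frac1b\sum_{n\equiv a\bmod r}\Lambda(n)F_c(n)S(n\overline{r}^2,1;b)-\frac{\mu^2(b)}{b\varphi(c)}\int_0^{\infty}F_c(x)\,dx.
\end{equation}
It is essential that $z_c$ depends on neither $\chi$ nor $\eta$. Put
\begin{equation}\label{udef}
U(\chi,\eta)=\sum_{c\le C,\ q\mid c}\frac1r\sumstar_{a\bmod r}z_c(a)\eta(a)K_{\chi}(a\overline{b}^2;r).
\end{equation}

\begin{lemma}\label{zlemma}
For $c\le C$ we have
\begin{equation}\label{zbound}
\|z_c\|_*\ll(\log q)^2\min\left(\frac{q^{\theta}}c,\Big(\frac{q^{\theta}}c\Big)^{\frac12}\right).
\end{equation}
\end{lemma}

\begin{proof}
Write $\Omega(y)=\min(y,y^{1/2})$. By \eqref{bessel}, $F_c'(x)\ll x^{-3/2}\Omega(\sqrt x/c)$. Partial summation and \eqref{grh} therefore give, for any character $\psi$ modulo $c$,
\[
Q(\psi):=\sum_n\Lambda(n)\psi(n)F_c(n)-\delta_{\psi}\int_0^{\infty}F_c(x)\,dx\ll(\log q)^2\int_0^{q^{2\theta}}\Omega\left(\frac{\sqrt x}c\right)\frac{dx}x\ll(\log q)^2\,\Omega\left(\frac{q^{\theta}}c\right).
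\]
Let $\vartheta$ be a character modulo $r$. In \eqref{zdef} we use \eqref{sfourier} when $(n,b)=1$, and the bound $|S(n\overline{r}^2,1;b)|\le b$ otherwise. The result is
\[
\sumstar_{a\bmod r}z_c(a)\vartheta(a)=\frac1{b\varphi(b)}\sum_{\xi\bmod b}\tau(\overline{\xi})^2\,\overline{\xi}(r)^2Q(\vartheta\xi)+O\bigg(\sum_{(n,b)>1}\Lambda(n)|F_c(n)|\bigg).
\]
By the second identity in \eqref{sfourier}, the first term is at most $\max_{\psi}|Q(\psi)|$ in absolute value. Since $F_c(n)\ll1/c$, the second is $O((\log q)^2/c)$, and $1/c\le\Omega(q^{\theta}/c)$.
\end{proof}

\begin{lemma}\label{vlemma}
For $b\ge1$,
\begin{equation}\label{vbounds}
V(b)=\hphi\left(1+\frac{2\log b}{\log R}\right)+O\left(\frac1{\log q}\right)\qquad\text{and}\qquad V(b)\ll\left(\frac{q^{\theta-1}}b\right)^2.
\end{equation}
Consequently
\begin{equation}\label{napprox}
\mathcal{N}(\phi,\eta)=\frac q{\varphi(q)}\bigg(\sum_{b\ge1}\frac{\mu^2(b)\eta^2(b)}{\varphi(b)}\,\hphi\left(1+\frac{2\log b}{\log R}\right)+O(1)\bigg)\ll(\log q)^2.
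\end{equation}
\end{lemma}

\begin{proof}
The function $\Phi(y)=\hphi(1+2\log(by/2)/\log R)$ has compact support in $(0,\infty)$, and $\Phi'(y)\ll1/(y\log q)$. Integration by parts gives
\[
V(b)=\Phi(2)+\int_0^{\infty}\left(\int_y^{\infty}J_{\kappa-1}(t)\,dt-\delta_{y\le2}\right)\Phi'(y)\,dy.
\]
By \eqref{bessel} the expression in parentheses is $O(\min(y^2,y^{-1/2}))$, which proves the first estimate. The second holds because $J_{\kappa-1}(y)\ll y$ and $\Phi(y)=0$ for $y>4\pi q^{\theta-1}/b$. For \eqref{napprox}, use the first estimate when $b\le q^2$ and the second when $b>q^2$. In the latter range $\hphi(1+2\log b/\log R)=0$.
\end{proof}

\begin{lemma}\label{plemma}
For admissible $(\chi,\eta)$ we have
\begin{equation}
P(\chi,\eta)=\epsilon(\chi,\eta)\mathcal{N}(\phi,\eta)+2\pi i^{\kappa}U(\chi,\eta)+O(q^{-8}).
\end{equation}
\end{lemma}

\begin{proof}
Only $2\le n\le q^6$ occur in $P(\chi,\eta)$, so \eqref{petersson} gives
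\[
P(\chi,\eta)=2\pi i^{\kappa}\sum_{c\le C,\ q\mid c}\frac1c\sum_n\Lambda(n)\eta(n)F_c(n)K_{\chi}(n;c)+O(q^{-8}).
\]
Factor $K_{\chi}(n;c)$ by \eqref{kfactor} and sort $n$ into classes modulo $r$. The term indexed by $c$ becomes the corresponding term of \eqref{udef}, plus
\begin{equation}\label{polar}
\frac{\mu^2(b)}{c\varphi(c)}\int_0^{\infty}F_c(x)\,dx\ \sumstar_{a\bmod r}\eta(a)K_{\chi}(a\overline{b}^2;r).
\end{equation}
By \eqref{kfactor} again, the sum over $a$ equals
\[
\eta^2(b)\sum_{u\bmod r}\chi\eta(u)e_r(u)\sum_{v\bmod r}\overline{\chi}\eta(v)e_r(v).
\]
If $d>1$ this vanishes, as one sees on replacing $u$ by $u+q$. If $d=1$ it is $\eta^2(b)\tau(\chi\eta)\tau(\overline{\chi}\eta)$, and the substitution $y=4\pi\sqrt x/c$ gives $\int_0^{\infty}F_c(x)\,dx=\frac c{2\pi}V(b)$. Thus $2\pi i^{\kappa}$ times \eqref{polar} is the term indexed by $b$ in $\epsilon(\chi,\eta)\mathcal{N}(\phi,\eta)$. The missing terms, those with $b>C/q$, contribute $O(q^{-8})$ by \eqref{vbounds}.
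\end{proof}

Insert Lemma \ref{plemma} into \eqref{explicit} and compare with \eqref{mdef}. Since $\Delta_{\cC}(1)\ge\frac12$, $|\epsilon(\cC,\eta)|\le1$ and $\mathcal{N}(\phi,\eta)\ll(\log q)^2$, we find that
\begin{equation}\label{esplit}
\cE(\cC,\eta,\phi)\ll|U(\cC,\eta)|+\mathcal{R}(\cC),
\end{equation}
where
\begin{equation}
\mathcal{R}(\cC)=|\Delta_{\cC}(1)-1|\log q+\sum_{\substack{\ell^e\le q^6\\ \ell\nmid q,\ e\ge1}}\frac{\log\ell}{\ell}\cdot\frac{|\Delta_{\cC}(\ell^e)|}{\ell^{e/2}}+q^{-8}.
\end{equation}

\subsection{The Symmetry Type}
We next identify the limit of the main term.

\begin{lemma}\label{mlemma}
For admissible $(\cC,\eta)$,
\begin{equation}
\mathcal{M}(\cC,\eta,\phi)=\int_{-\infty}^{\infty}\phi(x)W(G)(x)\,dx+O_{\phi}\left(\frac{(\log\log q)^3}{\log q}\right).
\end{equation}
\end{lemma}

\begin{proof}
Put $\psi=\eta^2$. Stirling's formula gives $\mathcal{I}(\phi)\ll_{\phi}1$. Estimating trivially up to $(\log q)^{10}$ and using \eqref{grh} beyond that point, we have
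\[
\sum_{\ell\le x}\frac{\psi(\ell)\log\ell}{\ell}=\delta_{\psi}\log x+O(\log\log q)\qquad(x\ge1).
\]
By partial summation,
\begin{equation}\label{sasymp}
\frac2{\log R}\mathcal{S}(\phi,\eta)=\frac{\delta_{\psi}}2\phi(0)+O\left(\frac{\log\log q}{\log q}\right).
\end{equation}

To treat \eqref{napprox}, write $\mu^2(b)b/\varphi(b)=\sum_{n\mid b}h(n)$. Here $h$ is multiplicative, with $h(p)=\frac1{p-1}$, $h(p^2)=-\frac p{p-1}$, and $h(p^j)=0$ for $j\ge3$. The series $\sum_n|h(n)|\log(2n)/n$ converges, and each Euler factor of $\sum_nh(n)/n$ equals $1$.

Suppose first that $\psi$ is principal. For all $x,y\ge1$ we have $\sum_{j\le x/y}1/j=\log x+O(\log2y)$. Hence, for $x\ge1$,
\[
\sum_{\substack{b\le x\\(b,q)=1}}\frac{\mu^2(b)}{\varphi(b)}=\sum_{(n,q)=1}\frac{h(n)}n\sum_{l\mid q}\frac{\mu(l)}l\big(\log x+O(\log2nl)\big)=\frac{\varphi(q)}q\log x+O\big((\log\log q)^2\big).
\]
Partial summation in \eqref{napprox}, with $q/\varphi(q)\ll\log\log q$, now gives
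\[
\frac2{\log R}\mathcal{N}(\phi,\eta)=\int_1^{\infty}\hphi(u)\,du+O\left(\frac{(\log\log q)^3}{\log q}\right).
\]
In this case $\overline{\chi}\eta=\overline{\chi\eta}$, so $\epsilon(\chi,\eta)=i^{\kappa}\chi\eta(-1)$, which is constant on $\cC$. The claim follows from \eqref{sasymp} and \eqref{densities}.

Suppose next that $\psi$ is not principal. We use Littlewood's argument. Let $s=\sigma+it$ with $1<\sigma\le2$, and let $y=((|t|+2)\log q)^{10}$. In the series $\log L(s,\psi)=\sum_{n\ge2}\Lambda(n)\psi(n)n^{-s}/\log n$, the terms $n>y$ contribute $O(1)$ by \eqref{grh}, and the others contribute at most $\log\log y+O(1)$ in absolute value. So $L(s,\psi)\ll\log(|t|+2)+\log\log q$. With $s=\sigma+4\pi ix/\log R$, the definition of $\hphi$ gives
\[
\sum_{b\ge1}\frac{\mu^2(b)\psi(b)}{\varphi(b)b^{\sigma-1}}\,\hphi\left(1+\frac{2\log b}{\log R}\right)=\int_{-\infty}^{\infty}\phi(x)e(-x)L(s,\psi)\sum_{n\ge1}\frac{h(n)\psi(n)}{n^s}\,dx\ll_{\phi}\log\log q.
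\]
The left side is a finite sum, so we may let $\sigma\to1$. Thus $\mathcal{N}(\phi,\eta)\ll_{\phi}(\log\log q)^2$, and the claim again follows from \eqref{sasymp} and \eqref{densities}.
\end{proof}

\section{The Mean Square of the Error Term}\label{mssection}

We now combine \eqref{esplit} with the inequalities of Section \ref{lsintro}.

\subsection{The Minor Terms}

\begin{lemma}\label{rlemma}
Summing over the cosets of $H_m$ whose elements have primitive square, we have
\begin{equation}
\sum_{\cC}\mathcal{R}(\cC)^2\ll q^{-2+\varepsilon}m^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $(n,q)=1$. By \eqref{kfactor}, the term indexed by $c$ in \eqref{petersson} is $\frac1r\sum_a^*z(a)K_{\chi}(a;r)$, where $z$ is supported on the single class $n\overline{b}^2$ and takes there the value
\[
b^{-1}S(n\overline{r}^2,1;b)J_{\kappa-1}(4\pi\sqrt n/c)\ll\sqrt n/c.
\]
Lemma \ref{ls1}, Minkowski's inequality and \eqref{dsum} give
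\[
\bigg(\sum_{\cC}|\Delta_{\cC}(n)-\delta_{n=1}|^2\bigg)^{\frac12}\ll q^{\varepsilon}\sum_{c\le C,\ q\mid c}\frac dm\cdot\frac{\sqrt n}c+\sqrt n\,q^{-13}\ll\frac{\sqrt n\,q^{-1+\varepsilon}}m.
\]
Since $\sum_{\ell^e\le q^6}(\log\ell)/\ell\ll(\log q)^2$, a second application of Minkowski's inequality finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thmcoset}}
Fix $\eta$. The term indexed by $c$ in \eqref{udef} is $\frac1r\sum_a^*z(a)K_{\chi}(a;r)$ with $z(a)=z_c(ab^2)\eta(ab^2)$. The norm $\|\cdot\|_*$ is unchanged by dilations and by twists, so $\|z\|_*\ll q^{\theta+\varepsilon}/c$ by Lemma \ref{zlemma}. Lemma \ref{ls1}, Minkowski's inequality and \eqref{dsum} give
\[
\bigg(\sum_{\cC}|U(\cC,\eta)|^2\bigg)^{\frac12}\ll q^{\varepsilon}\sum_{c\le C,\ q\mid c}\frac dm\cdot\frac{q^{\theta}}c\ll\frac{q^{\theta-1+\varepsilon}}m.
\]
Together with \eqref{esplit} and Lemma \ref{rlemma}, this proves \eqref{mscoset}.\qed

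\subsection{Proof of Theorem \ref{thmtwist}}
By Lemma \ref{rlemma} with $m=1$, the term $\mathcal{R}(\chi)$ in \eqref{esplit} contributes $O(q^{-1+\varepsilon})$ to each of \eqref{mspairs} and \eqref{mseta}, which is acceptable.

Split \eqref{udef} into $O(q^{\varepsilon})$ pieces, in each of which $d$ is fixed and $B/2<b\le B$ for some power of two $B\ge1$. It is enough to bound the mean square of one piece. Each piece has the form $L(\chi,\eta)$ of Lemma \ref{ls2}, the function attached to $b$ being $z_{br}$ if $B/2<b\le C/r$ and zero otherwise. Put $Y=q^{\theta}/r=q^{\theta-1}/d$. Lemma \ref{zlemma} and the inequality $\|z\|_2\le\|z\|_*$ show that, over this range of $b$,
\[
\sum_b\|z_{br}\|_2^2\ll q^{\varepsilon}B\min\left(\frac{Y^2}{B^2},\frac YB\right)=q^{\varepsilon}\min\left(\frac{Y^2}B,Y\right).
\]
The right side of \eqref{lspairs} is therefore
\[
\ll q^{\varepsilon}(rY+dY^2)\le q^{\varepsilon}(q^{\theta}+q^{2\theta-2}),
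\]
and the right side of \eqref{lseta} is
\[
\ll q^{\varepsilon}(r^{\frac12}Y+Y^2)\le q^{\varepsilon}(q^{\theta-\frac12}+q^{2\theta-2}).
\]
These are the required bounds.\qed

\section{Proof of Theorems \ref{thmmain} and \ref{thmnv} (Almost All Families)}\label{dedsection}

\subsection{The Exceptional Set}
Let $\theta\le2$. Define $E_{\theta}(\cC,\eta)$ to be the supremum of $|\cE(\cC,\eta,\phi)|$ over the test functions with $\hphi$ supported in $[-\theta,\theta]$ and $\|\hphi\,'''\|_{\infty}\le1$. We call the family \emph{exceptional} if $E_{\theta}(\cC,\eta)>1/\log q$. As $\cE$ is linear in $\phi$, Lemma \ref{mlemma} shows that all other families satisfy \eqref{KS}.

To count the exceptions, let $0<\varepsilon\le1$. Choose a smooth even function $\beta$ that equals $1$ on $[-\theta,\theta]$, is supported in $[-\theta-\varepsilon,\theta+\varepsilon]$, and has $\beta,\beta'\ll_{\varepsilon}1$. Define test functions $\phi_j$ by $\hphi_j(u)=\beta(u)\cos(\pi ju/3)$, so that $\|\hphi_j\,'\|_{\infty}\ll1+j$.

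If $\phi$ is as in the definition of $E_{\theta}$, the cosine series of $\hphi$ on $[-3,3]$ gives $\hphi=\sum_{j\ge0}a_j\hphi_j$ with $a_j\ll(1+j)^{-3}$. The differentiated series converges uniformly. By \eqref{mscoset}, $\cE(\cC,\eta,\cdot)$ is continuous for the norm $\|\hphi\,'\|_{\infty}$, so it may be applied term by term. Hence
\[
E_{\theta}(\cC,\eta)\ll\sum_{j\ge0}(1+j)^{-3}|\cE(\cC,\eta,\phi_j)|.
\]
Apply Minkowski's inequality, and then Theorems \ref{thmcoset} and \ref{thmtwist} with $\theta+\varepsilon$ in place of $\theta$. Since $\sum_j(1+j)^{-2}$ converges, the bounds \eqref{mscoset}, \eqref{mspairs} and \eqref{mseta} hold with $E_{\theta}$ in place of $\cE$ and $1$ in place of $\|\hphi\,'\|_{\infty}$. Each exceptional family contributes more than $(\log q)^{-2}$ to the left side. Finally, $q^{2\theta-2}\le q^{\theta}$ for $\theta\le2$, and $q^{2\theta-2}\le q^{\theta-1/2}$ for $\theta\le\frac32$. This proves Theorem \ref{thmmain}.\qed

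\subsection{Proof of Corollary \ref{corsets}}
Choose $\theta<1+\frac{\delta}2$ with $\hphi$ supported in $[-\theta,\theta]$. The density of the union is the mean of the densities of the thin families, taken with the weights $\Delta_{\chi}(1)=1+o(1)$. These families all have the same $G$, so Lemma \ref{mlemma} handles the main terms. By the Cauchy--Schwarz inequality and \eqref{mscoset} with $m=1$, the error terms contribute
\[
\ll\frac1{|\mathcal{X}|}\sum_{\chi\in\mathcal{X}}|\cE(\chi,\eta,\phi)|\ll_{\phi}q^{\theta-1-\frac{\delta}2+\varepsilon},
\]
which is a negative power of $q$ for small $\varepsilon$.\qed

\subsection{Nonvanishing}
We use the positivity argument of \cite{ILS}. Let $1\le\theta\le2$, and let $\cF$ be a family that is not exceptional for $\theta$. Take $\hphi=\gamma*\gamma$, where $\gamma$ is real, smooth, even, supported in $[-\frac{\theta}2,\frac{\theta}2]$, and has integral $1$. Then $\phi\ge0$ and $\phi(0)=1$. All zeros lie on the critical line by hypothesis, so
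\[
\sum_{n\ge0}np_n(\cF)\le\mathcal{D}_1(\cF,\phi).
\]
As $\gamma$ approaches the constant $1/\theta$ in $L^2[-\frac{\theta}2,\frac{\theta}2]$, we have $\hphi(0)\to\frac1{\theta}$ and $\int_1^{\infty}\hphi\to\frac{(\theta-1)^2}{2\theta^2}$. The three values in \eqref{densities} then tend to
\[
\frac1{\theta},\qquad\frac2{\theta}-\frac1{2\theta^2},\qquad1+\frac1{2\theta^2}.
\]
In the orthogonal cases the root number fixes the parity of the order of vanishing. So $\sum_nnp_n(\cF)$ is at least $1-p_0$, $2(1-p_0)$ and $3-2p_1$ in the three cases. For large $q$ we conclude, respectively, that
\[
p_0(\cF)\ge1-\frac1{\theta}-\varepsilon,\qquad p_0(\cF)\ge\left(1-\frac1{2\theta}\right)^2-\varepsilon,\qquad p_1(\cF)\ge1-\frac1{4\theta^2}-\varepsilon.
\]
For part (a) of Theorem \ref{thmnv}, take $\theta$ slightly below $2$, apply Theorem \ref{thmmain}(a), and note that at most $2^{\omega}q$ pairs have $\eta^2=1$. For part (b), take $\theta$ slightly below $\frac{3+\alpha}2$ and apply Theorem \ref{thmmain}(b).\qed

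\section{Proof of Lemmas \ref{ls1} and \ref{ls2} (The Large Sieve Inequalities)}\label{lssection}

\subsection{Localizing the Kloosterman Sum}
Our plan is to apply Parseval's identity to the second formula in \eqref{kfactor}, and then to pass from the variables $(u,v)$ to $(uv,u+v)$. When $r$ is not squarefree, this change of variables has large fibers near $u=v$. We first use the primitivity of $\chi$ to discard the harmful terms. The method is $p$-adic stationary phase, as in \cite[\S12.3]{IK}.

For a prime $p\mid q$, write $k=\nu_p(q)$, $s=\nu_p(d)$ and $n=k+s=\nu_p(r)$, and let $w_p=\min(s,\lfloor n/2\rfloor)$. Thus $w_p=s$ if $s\le k-2$, while $w_p=\lfloor n/2\rfloor\ge k-1$ if $s\ge k-1$. Let $T$ be the set of $t\in(\Z/r\Z)^{\times}$ such that, for every $p\mid q$,
\begin{equation}\label{tdef}
\nu_p(t-1)=w_p\quad\text{if }s\le k-2,\qquad\qquad\nu_p(t-1)\ge w_p\quad\text{if }s\ge k-1.
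\end{equation}
Put $D=\prod_{p\mid q}p^{w_p}$, which is a divisor of $d$.

\begin{lemma}\label{loclemma}
If $\chi$ is primitive modulo $q$ and $(a,q)=1$, then
\begin{equation}
K_{\chi}(a;r)=\sum_{\substack{uv\equiv a\bmod r\\ u\overline{v}\in T}}\chi(u\overline{v})e_r(u+v).
\end{equation}
\end{lemma}

\begin{proof}
We impose the conditions \eqref{tdef} on $t=u\overline{v}$ one prime at a time. For $1\le h<n$, let $A_h$ be the group of $y$ modulo $r$ with $y\equiv1\pmod{p^h}$ and $y\equiv1\pmod{r/p^n}$. It acts freely on the solutions of $uv\equiv a$ by $(u,v)\mapsto(uy,v\overline{y})$, without affecting the conditions at other primes. The action multiplies $t$ by $y^2$ and adds $(y-1)(u-v\overline{y})$ to $u+v$. We show that the terms violating \eqref{tdef} at $p$ fall into orbits with sum zero.

Consider first the terms with $\nu_p(t-1)=\nu$ for a given $\nu<w_p$. Take $h=n-\nu-1$. Then $h\ge n-w_p$, so $h\ge k$, $2h\ge n$ and $h>\nu$. It follows that $A_h$ preserves this set of terms and that $\chi$ is trivial on $A_h$. Writing $y\equiv1+p^hj\pmod{p^n}$, we have
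\[
(y-1)(u-v\overline{y})\equiv jp^h(u-v)\pmod{p^n},
\]
and $p^h(u-v)$ has valuation $n-1$. The exponential is thus multiplied by a nontrivial additive character of $j$, and each orbit sums to zero.

If $s\le k-2$, we must also remove the terms with $\nu_p(t-1)\ge s+1$. Take $h=k-1\ge s+1$, so that $A_h$ preserves this set of terms. Now $(y-1)(u-v\overline{y})$ has valuation at least $(k-1)+(s+1)=n$, so the exponential is constant on orbits. But $y\mapsto\chi(y^2)$ is a nontrivial character of $A_h$, because $\chi$ is primitive and $A_h$ has odd order. Again each orbit sums to zero.
\end{proof}

\begin{lemma}\label{countlemma}
For $(a,q)=1$, let $N(a,x)$ be the number of pairs $(u,v)$ modulo $r$ with $uv\equiv a$, $u+v\equiv x$ and $u\overline{v}\in T$.
\begin{enumerate}
\item[(a)] We have $N(a,x)\le2^{\omega}D$, and $N(a,x)=0$ unless $x^2\equiv4a\pmod D$.
\item[(b)] If $m\mid q/\rad(q)$ and some $t\in T$ satisfies $t\equiv1\pmod m$, then $m\mid D$.
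\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $r$ is odd, the pair is determined by $x$ and $y=u-v$. We have $y^2\equiv x^2-4a\pmod r$ and $D\mid y$, which gives the second assertion. For the first, we count the possible $y$ modulo $p^n$. Write $y=p^{w_p}y_1$ with $y_1$ taken modulo $p^{n-w_p}$. Then $y_1^2$ is prescribed modulo $p^{n-2w_p}$. If $s\le k-2$ then $y_1$ is a unit, and if $s\ge k-1$ then $n-2w_p\le1$. In either case $y_1$ lies in at most two classes modulo $p^{n-2w_p}$, which leaves at most $2p^{w_p}$ values.

(b) If $s\le k-2$, then $\nu_p(m)\le\nu_p(t-1)=w_p$. Otherwise $\nu_p(m)\le k-1\le w_p$.
\end{proof}

\begin{remark}
For $q=p^k$, part (b) corresponds to the vanishing of the same-sign coset sums in \cite[\S4.1]{Kr}; see also \cite{Hu}.
\end{remark}

\subsection{Proof of Lemma \ref{ls1}}
Substituting $u=tv$ in Lemma \ref{loclemma}, we get for primitive $\chi$
\[
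\sumstar_{a\bmod r}z(a)K_{\chi}(a;r)=\sum_{t\in T}\chi(t)Z(t),\qquad Z(t)=\sumstar_{v\bmod r}z(tv^2)e_r((t+1)v).
\]
The mean of $\chi(t)$ over $\chi\in\psi H_m$ is $\psi(t)$ if $t\equiv\pm1\pmod m$, and is zero otherwise. Let $\Sigma$ be the sum to be estimated. Each coset has $|H_m|$ representatives $\psi$. Extending the sum over $\psi$ to all characters modulo $r$, we obtain
\begin{equation}\label{sigma1}
|H_m|\,\Sigma=\frac1{r^2}\sumflat_{\psi\bmod q}\bigg|\sum_{\substack{t\in T\\ t\equiv\pm1\bmod m}}\psi(t)Z(t)\bigg|^2\le\frac1r\sum_{\substack{t\in T\\ t\equiv\pm1\bmod m}}|Z(t)|^2.
\end{equation}
We claim that, for every $l\mid q/\rad(q)$,
\begin{equation}\label{claim}
\frac1r\sum_{\substack{t\in T\\ t\equiv-1\bmod l}}|Z(t)|^2\le\frac{2^{\omega}D}l\|z\|_*^2.
\end{equation}

To see this, let $W_a(x)=\sum_{y\bmod r}^*z(ay^2)e_r(xy)$. For units $u$ and $v$, replacing $y$ by $\overline{v}y$ shows that $W_{uv}(u+v)=Z(u\overline{v})$. Each $t$ equals $u\overline{v}$ for exactly $\varphi(r)$ pairs, and $t\equiv-1\pmod l$ means that $l\mid u+v$. So Lemma \ref{countlemma}(a) gives
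\begin{equation}\label{sigma2}
\sum_{\substack{t\in T\\ t\equiv-1\bmod l}}|Z(t)|^2\le\frac{2^{\omega}D}{\varphi(r)}\sumstar_{a\bmod r}\ \sum_{\substack{x\bmod r\\ l\mid x}}|W_a(x)|^2.
\end{equation}
For a unit $a'$ modulo $r/l$, let $\widetilde{z}(a')$ be the sum of $z$ over the classes modulo $r$ lying above $a'$. The integers $r$ and $r/l$ have the same prime factors. Hence the kernel of $(\Z/r\Z)^{\times}\to(\Z/\frac rl\Z)^{\times}$ has odd order $l$, and squaring permutes it. The sum of $z(ay^2)$ over $y\equiv y_0\pmod{r/l}$ is therefore $\widetilde{z}(ay_0^2)$. Parseval's identity for additive characters modulo $r/l$ now gives
\[
\sum_{\substack{x\bmod r\\ l\mid x}}|W_a(x)|^2=\frac rl\sumstar_{y_0\bmod r/l}|\widetilde{z}(ay_0^2)|^2.
\]
The mean of the right side over $a$ is $\frac rl\|\widetilde{z}\|_2^2$. Moreover $\|\widetilde{z}\|_2\le\|\widetilde{z}\|_*\le\|z\|_*$, since characters modulo $r/l$ are also characters modulo $r$. Inserting this into \eqref{sigma2} proves \eqref{claim}.

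In \eqref{sigma1}, bound the terms with $t\equiv-1\pmod m$ by \eqref{claim} with $l=m$. By Lemma \ref{countlemma}(b), terms with $t\equiv1\pmod m$ exist only if $m\mid D$, and we bound them by \eqref{claim} with $l=1$. Thus
\[
|H_m|\,\Sigma\le2^{\omega}\left(\frac Dm+D\,\delta_{m\mid D}\right)\|z\|_*^2\le2^{\omega+1}\frac{d^2}m\|z\|_*^2.
\]
The lemma follows, because $|H_m|\ge\varphi(m)/2\gg mq^{-\varepsilon}$.\qed

\subsection{Proof of Lemma \ref{ls2}}
We begin with \eqref{lspairs}. Apply Lemma \ref{loclemma} to $K_{\chi}(a\overline{b}^2;r)$ and replace $(u,v)$ by $(\overline{b}u,\overline{b}v)$. For primitive $\chi$ this gives
\[
L(\chi,\eta)=\frac1r\sumstar_{\substack{u,v\bmod r\\ u\overline{v}\in T}}\chi\eta(u)\,\overline{\chi}\eta(v)\sum_bz_b(uv)e_r\big(\overline{b}(u+v)\big).
\]
The map $(\chi,\eta)\mapsto(\chi\eta,\overline{\chi}\eta)$ is at most $2^{\omega}$-to-one. We extend the sum to all pairs of characters modulo $r$, and apply Parseval's identity followed by Lemma \ref{countlemma}(a):
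\begin{align*}
\sumflat_{\chi}\sum_{\eta}|L(\chi,\eta)|^2&\le2^{\omega}\sumstar_{\substack{u,v\bmod r\\ u\overline{v}\in T}}\Big|\sum_bz_b(uv)e_r\big(\overline{b}(u+v)\big)\Big|^2\\
&\le4^{\omega}D\sumstar_{a\bmod r}\ \sum_{\substack{x\bmod r\\ x^2\equiv4a\bmod D}}\Big|\sum_bz_b(a)e_r(\overline{b}x)\Big|^2.
\end{align*}
For each $a$, the variable $x$ lies in at most $2^{\omega}$ classes modulo $D$. In one such class, write $x=x_0+Dj$ with $j$ running modulo $r/D$. Orthogonality in $j$ and the Cauchy--Schwarz inequality give
\[
\sum_{j\bmod r/D}\Big|\sum_bz_b(a)e_r(\overline{b}x)\Big|^2=\frac rD\sumstar_{b_0\bmod r/D}\Big|\sum_{b\equiv b_0\bmod r/D}z_b(a)e_r(\overline{b}x_0)\Big|^2\le\left(\frac rD+B\right)\sum_b|z_b(a)|^2.
\]
The left side of \eqref{lspairs} is therefore at most $8^{\omega}(r+DB)\sum_b\|z_b\|_2^2$. As $D\le d$, this proves \eqref{lspairs}.

For \eqref{lseta}, extend the sum to all $\eta$ modulo $r$. Parseval's identity and the Cauchy--Schwarz inequality give
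\begin{equation}\label{eta1}
\sum_{\eta}|L(\chi,\eta)|^2\le\frac1r\sumstar_{a\bmod r}\Big|\sum_bz_b(a)K_{\chi}(a\overline{b}^2;r)\Big|^2\le\frac1r\bigg(\max_{(a,r)=1}\sum_b|K_{\chi}(a\overline{b}^2;r)|^2\bigg)\sum_b\|z_b\|_2^2.
\end{equation}
The Weil bound can fail for $K_{\chi}$, so we use the substitute proved by Kroesche \cite[Lemma 7.1.1]{Kr}, which builds on \cite[\S9]{KL}. Let $r_0$ be the largest integer whose square divides $r$. In our notation, that lemma provides an integer $A$, depending only on $\chi$ and $r$, such that
\[
|K_{\chi}(a;r)|^2\le r\,\tau_2(r)^2\gcd(A+4a,r_0)\qquad\text{for all }(a,r)=1.
\]
For $l\mid r_0$, the congruence $Ab^2\equiv-4a\pmod l$ has at most $2^{\omega}$ solutions $b$ modulo $l$, since $4a$ is a unit. Hence
\[
\sum_b\gcd(A+4a\overline{b}^2,r_0)\le\sum_{l\mid r_0}2^{\omega}l\left(\frac Bl+1\right)\ll r^{\varepsilon}(B+r^{\frac12}).
\]
Substituting these two estimates into \eqref{eta1} yields \eqref{lseta}.\qed

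\begin{thebibliography}{CDFMS}

\bibitem[Al]{Al} L.~Alp\"oge, untitled note announcing proofs of the Riemann hypothesis and of GRH for Dirichlet $L$-functions, 20 November 2026, \url{https://alpo.ge/remark.pdf}.

\bibitem[BCL]{BCL} S.~Baluyot, V.~Chandee and X.~Li, \emph{Low-lying zeros of a large orthogonal family of automorphic $L$-functions}, arXiv:2310.07606.

\bibitem[CDFMS]{CDFMS} M.~\v{C}ech, L.~Devin, D.~Fiorilli, K.~Matom\"aki and A.~S\"odergren, \emph{Low-lying zeros in families of Maass form $L$-functions: an extended density theorem}, arXiv:2505.18712.

\bibitem[CLM]{CLM} V.~Chandee, X.~Li and M.~B.~Milinovich, \emph{One-level densities of large even and odd orthogonal families of automorphic $L$-functions}, arXiv:2605.17012.

\bibitem[DFS]{DFS} L.~Devin, D.~Fiorilli and A.~S\"odergren, \emph{Extending the unconditional support in an Iwaniec--Luo--Sarnak family}, Algebra Number Theory \textbf{19} (2025), no.~8.

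\bibitem[DPR]{DPR} S.~Drappeau, K.~Pratt and M.~Radziwi\l\l, \emph{One-level density estimates for Dirichlet $L$-functions with extended support}, Algebra Number Theory \textbf{17} (2023), 805--830.

\bibitem[Hu]{Hu} Y.~Hu, \emph{The Petersson/Kuznetsov trace formula with prescribed local ramifications}, arXiv:2005.09949.

\bibitem[HPY]{HPY} Y.~Hu, I.~Petrow and M.~P.~Young, \emph{A generalized $\mathrm{PGL}(2)$ Petersson/Bruggeman--Kuznetsov formula for analytic applications}, arXiv:2411.05672.

\bibitem[IK]{IK} H.~Iwaniec and E.~Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. \textbf{53}, 2004.

\bibitem[ILS]{ILS} H.~Iwaniec, W.~Luo and P.~Sarnak, \emph{Low lying zeros of families of $L$-functions}, Publ. Math. IH\'ES \textbf{91} (2000), 55--131.

\bibitem[KS]{KS} N.~M.~Katz and P.~Sarnak, \emph{Zeroes of zeta functions and symmetry}, Bull. Amer. Math. Soc. \textbf{36} (1999), 1--26.

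\bibitem[KL]{KL} A.~Knightly and C.~Li, \emph{Kuznetsov's trace formula and the Hecke eigenvalues of Maass forms}, Mem. Amer. Math. Soc. \textbf{224} (2013), no.~1055.

\bibitem[Kr]{Kr} M.~Kroesche, \emph{Low-lying zeros of a thin family of automorphic $L$-functions in the level aspect}, arXiv:2308.06359.

\bibitem[Liu]{Liu} B.~Liu, \emph{On a complete written proof of the Generalized Riemann Hypothesis for Dirichlet $L$-functions}, arXiv:2611.38136.

\bibitem[MV]{MV} H.~L.~Montgomery and R.~C.~Vaughan, \emph{Multiplicative Number Theory I: Classical Theory}, Cambridge University Press, 2007.

\bibitem[PY]{PY} I.~Petrow and M.~P.~Young, \emph{The Weyl bound for Dirichlet $L$-functions of cube-free conductor}, Ann. of Math. \textbf{192} (2020), 437--486.

\bibitem[PS]{PS} I.~Piatetski-Shapiro, \emph{Complex Representations of $\mathrm{GL}(2,K)$ for Finite Fields $K$}, Contemp. Math. \textbf{16}, Amer. Math. Soc., 1983.

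\bibitem[Tu]{Tu} P.~Tur\'an, \emph{\"Uber die Primzahlen der arithmetischen Progression}, Acta Sci. Math. (Szeged) \textbf{8} (1937), 226--235.

\end{thebibliography}

\end{document}
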